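# Sampling the tails of tensor network states without sweeping over the sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, after a polynomial precomputation, a matrix product state can be sampled with a number of contractions set by the surprisal of the outcome instead of the number of sites $n$. The method returns the same outcomes as optimal tensor network sampling (OPES), which needs up to order $n$ contractions per new outcome. At bond dimension $\chi$, a draw of surprisal $s$ takes $O((1+s)\log\chi)$ contractions, with or without replacement. A deterministic variant finds a smallest set of outcomes covering probability $1-\epsilon$. For every state it takes $O(K(\epsilon/2)\log\chi)$ contractions, where $K(\epsilon)$ is the size of such a set, compared with $O(nK(\epsilon/2))$ for OPES. A second construction has a precomputation linear in $n$, costs an extra factor $\log n$, and extends to balanced tree tensor networks and tree tensor operators.

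---

Classical emulators of quantum devices must turn a stored wave function into measurement outcomes. For matrix product states (MPS) and tree tensor networks (TTN), this can be done exactly by fixing one site after another [1, 2]. When the distribution is peaked, independent shots mostly repeat known outcomes. Ballarin, Silvi, Montangero and Jaschke [3] introduced OPES, which removes each outcome from the sample space once it is found and caches partial contractions. For an exponentially decaying distribution, they argued that $O(\log\epsilon^{-1})$ draws leave only a probability $\epsilon$ unexplored. A similar sampler is known for sequence models [4].

Other approaches target likely outcomes through beam searches [5–7], best-first searches [8, 9], or batches of shots that share prefixes [10]. All of them advance by one site, or by one block of fixed size, at a time. Finding $K$ outcomes therefore costs of order $nK$ contractions, even when most sites are almost determined by the preceding ones. To our knowledge, no earlier method removes this factor $n$ for general states.

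In this work, we remove it. The difficulty is that the probability of a substring depends on a bond vector, which takes exponentially many values. We overcome it with two operator inequalities that hold for all bond vectors at once. The first shows that only a few substrings can ever be likely. The second shows that one search tree over these substrings is efficient for every bond vector, however deep in the tail.

The table summarizes the results. Here $s$ is the surprisal of a draw, $K_\eta=K((1-\eta)\epsilon)$ for any $0<\eta\le1$, and $d$ is the local dimension.

| Method | Precomputation | Contractions per draw | Contractions to cover $1-\epsilon$ |
|---|---|---|---|
| OPES [3] | none | $O(n)$ | $O(nK_\eta/\eta)$, expected |
| MPS, dictionaries | $\tilde O(n^2d\chi^4)$ | $O((1+s)\log\chi)$ | $O(\log\chi\,K_\eta/\eta)$ |
| MPS, tables | $O(n\chi^4)$ | $O((1+s)\log n\log\chi)$ | $O(\log n\log\chi\,K_\eta/\eta)$ |
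| Balanced TTN, tables | $O(n\chi^5)$ | $O((1+s)\log n)$ | $O(\log n\,K_\eta/\eta)$ |

Several ingredients are established. The dictionaries follow Tunstall [11], and the bisection rule is that of Gilbert and Moore [12]. Search trees of Gram matrices and leverage scores appear in Refs. [13, 14], where they speed up the choice of one index. Precomputed products for repeated substrings accelerate hidden Markov decoding [15], and skipping to the next rare event is standard for independent noise [16]. Sampling at a cost close to the entropy goes back to Refs. [17, 18]. Our contribution is to make such skipping work for arbitrary MPS and TTN, uniformly over their tails, and to derive the bounds above.

The paper proceeds as follows. Sections 1 and 2 fix the framework and the baseline. Section 3 gives the algorithms, Sec. 4 their scalings, and Sec. 5 two applications. We conclude in Sec. 6. Appendices A and B contain the implementation and the proof for trees.

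## 1 Theory of interval sampling from tensor network states

We take $\chi\ge d\ge2$, use logarithms to base two, and order the outcomes $\alpha$ lexicographically. A prefix $y$ has marginal probability $p(y)$. In the cumulative distribution, the outcomes starting with $y$ fill a half-open interval $\delta_y\subseteq[0,1)$ of that length.

OPES draws a number $u$ uniformly from the part of $[0,1)$ not yet sampled and returns the outcome with $u\in\delta_\alpha$. If this part has length $R$, the *surprisal* of the draw is
$$s=\log\frac{R}{p(\alpha)}.$$
Independent sampling corresponds to $R=1$. We write $K(\epsilon)$ for the smallest number of outcomes with total probability at least $1-\epsilon$. Throughout, $0<\epsilon<1$ and $0<\eta\le1$.

We count exact arithmetic operations. For an MPS, one *contraction* is a product of a bond vector with a stored matrix, followed by at most one scalar product. It costs $O(\chi^2)$. For a TTN, it is an operation of cost $O(\chi^4)$ on one tensor, as in Ref. [3]. Outcomes are returned as linked lists of stored substrings. Writing one out in full takes $n$ symbol copies and no contraction.

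We describe a sampler by a finite *search tree*. Each node carries a nonempty interval, called its *cell*, and the root carries $[0,1)$. A *step* computes the children of a node, whose cells partition its cell; a single child is allowed. The leaves are the nonempty intervals $\delta_\alpha$, so every cell is a union of such intervals.

We call the tree **$(a,b)$-shrinking** if the path from any cell $C$ to any descendant $C'$ satisfies
$$\#\text{steps}\le a\log\frac{|C|}{|C'|}+b. \tag{1}$$
It matters that $C$ is arbitrary, since in the tail a sampler starts from small cells.

## 2 Site-by-site tensor network sampling

Consider a normalized MPS in right-isometric form,
$$\psi(\alpha)=A_1^{\alpha_1}\cdots A_n^{\alpha_n},\qquad \sum_\sigma A_i^\sigma A_i^{\sigma\dagger}=\mathbb 1 .$$
For a word $w$ on consecutive sites, let $A(w)$ be the product of its matrices and set $E(w)=A(w)A(w)^\dagger$. A prefix $y$ defines the row vector $\phi_y=A(y)$. For any word $w$ that directly follows $y$,
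$$p(yw)=\phi_yE(w)\phi_y^\dagger,\qquad \sum_\sigma E(w\sigma)=E(w). \tag{2}$$
In particular, the matrices $E(w)$ on any fixed range of sites sum to the identity.

OPES evaluates Eq. (2) one letter at a time. Its search tree may contain paths of order $n$ steps along which the cell hardly shrinks.

The number of draws, in contrast, is already small. As long as $R>\epsilon$, the unsampled probability outside the $K_\eta$ most likely outcomes is at most $(1-\eta)\epsilon\le(1-\eta)R$. The next draw therefore hits one of these outcomes with probability at least $\eta$. This can happen at most $K_\eta$ times, so
$$\mathbb E[\text{draws to cover }1-\epsilon]\le K_\eta/\eta. \tag{3}$$
Since at least $K(\epsilon)$ draws are necessary, the room for improvement lies mainly in the cost of each outcome.

## 3 Tensor network sampling by phrases

### 3.1 Dictionaries for matrix product states

Fix an integer $M\ge2$ and set $D=\lceil\log(2\chi M)\rceil$. The sampler holds a bond vector $\phi$ and the left endpoint $\beta$ of the current cell. It starts before the first site with $\phi=1$ and $\beta=0$, and proceeds as follows.

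1. **Dictionary.** At the current bond, start from the empty word. Replace a word $w$ by its $d$ one-letter extensions whenever $\operatorname{Tr}E(w)>1/M$ and $w$ has not reached site $n$. Discard words with $E(w)=0$. The remaining words $w_1<\dots<w_N$ are the *phrases*. Write $E_j=E(w_j)$, and let $J=\{1,\dots,N\}$ be the range of candidates.

2. **Weights.** For a range $I$ of phrases, let $G_I=\sum_{j\in I}E_j$. With $G_J^+$ the pseudoinverse, assign to each $j\in J$ its normalized leverage score and a midpoint,
$$\lambda_j=\frac{\operatorname{Tr}(G_J^+E_j)}{\operatorname{rank}G_J},\qquad m_j=\frac{\lambda_j}{2}+\sum_{k\in J,\;k<j}\lambda_k .$$
The $\lambda_j$ are positive and sum to one.

3. **Round.** Bisect $[0,1)$ dyadically, associating with each dyadic interval the phrases whose midpoints it contains. If one half contains no midpoint, pass to the other at no cost. Otherwise, let $I$ be the range in the left half and compare $u$ with $\beta+\phi G_I\phi^\dagger$. Continue in the corresponding half and update $\beta$. This comparison is one step. Stop when a single phrase remains or the dyadic depth reaches $D$.

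4. **Continuation.** If several phrases remain, take them as the new range $J$ and return to item 2. If only $w_j$ remains, *close* the round with the step $\phi\leftarrow\phi A(w_j)$. Then return to item 1 at the end of $w_j$, unless site $n$ has been reached.

By Eq. (2), a range $I$ has a cell of length $\phi G_I\phi^\dagger$. The procedure therefore finds the outcome with $u\in\delta_\alpha$, and the final $\phi$ is its amplitude. The dictionaries, weights and matrices $G_I$ do not depend on $\phi$, so all of them are computed in advance.

**Theorem 1.** *For every MPS, this binary search tree uses one contraction per step and is $(a,b)$-shrinking with*
$$a=1+\frac{2\log(8\chi)}{\log M},\qquad b=4\log(8\chi M).$$
*The precomputation takes $O\big(n^2d\chi^3M(\chi+\log(nM))\big)$ operations and stores $O(n^2d\chi^3M)$ numbers.*

Neither $a$ nor $b$ depends on $n$. The choice $M=2$ gives $a,b=O(\log\chi)$. The proof is in Sec. 4.1 and App. A.

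### 3.2 Tables for tree tensor networks

Consider a binary tree of height $h$ whose leaves are the sites. An inner node $\nu$ with children $\mathsf L,\mathsf R$ carries a tensor with $T_\nu T_\nu^\dagger=\mathbb 1$. Starting from the basis vectors at the leaves, define
$$v_\nu(w'w'')=T_\nu\big(v_{\mathsf L}(w')\otimes v_{\mathsf R}(w'')\big),\qquad E_\nu(w)=v_\nu(w)v_\nu(w)^\dagger .$$
The probabilities are $p(\alpha)=\operatorname{Tr}[\rho_{\rm root}E_{\rm root}(\alpha)]$. The density matrix $\rho_{\rm root}$ has dimension one for a pure state and at most $\chi$ for a tree tensor operator. For an MPS, we place a balanced tree over the sites and set $E_\nu(w)=E(w)$.

The *table* $F_\nu$ of an inner node contains the words with $\operatorname{Tr}E_\nu(w)\ge1/2$. The table of a leaf contains all $d$ letters. We visit the root, where a *visit* to $\nu$, with the preceding sites fixed to $y$, consists of the following.

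1. **Lookup.** Locate $u$ among the endpoints of the intervals $\delta_{yw}$ with $w\in F_\nu$.
2. **Hit.** If $u$ lies in one of these intervals, return the corresponding word.
3. **Miss.** Otherwise, visit $\mathsf L$, then $\mathsf R$, and return the concatenation.

**Theorem 2.** *For a TTN or tree tensor operator, this defines a search tree with $a,b=O(h)$ and $O(\chi)$ children per node, after $O(n\chi^5)$ operations of precomputation. For an MPS, it defines a binary search tree with $a,b=O(\log n\log\chi)$, after $O(n\chi^4)$ operations. In both cases, a step uses at most one contraction and the tables hold $O(n\chi^3)$ numbers.*

The proof is in App. B.

## 4 Theoretical scalings

### 4.1 Length of the search paths

We prove the shrinking property in Theorem 1. A phrase that ends before site $n$ has $\operatorname{Tr}E_j\le1/M$, and hence $E_j\preceq\mathbb 1/M$. For every prefix,
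$$p(yw_j)\le p(y)/M. \tag{4}$$

Next, consider a round that starts from $J$, and let $I\subseteq J$ have weight $\lambda(I)=\sum_{j\in I}\lambda_j$. The positive matrix $(G_J^+)^{1/2}G_I(G_J^+)^{1/2}$ has trace at most $\chi\lambda(I)$, which bounds its largest eigenvalue. Since $G_I$ is supported within the support of $G_J$,
$$G_I\preceq\chi\,\lambda(I)\,G_J. \tag{5}$$

Suppose that $I$ is the range at dyadic depth $k$ and contains at least two phrases. Its first and last midpoints differ by at least $\lambda(I)/2$ and by less than $2^{-k}$. Equation (5) then gives, for every bond vector,
$$\phi G_I\phi^\dagger\le2\chi\,2^{-k}\,\phi G_J\phi^\dagger. \tag{6}$$

Three facts follow.

- Every round has at most $D+1\le\log(8\chi M)$ steps, including a possible closing step.
- A round that does not close shrinks the cell by a factor of at least $M$, by Eq. (6) with $k=D$.
- A round that shrinks the cell by a factor $2^\ell$ has at most $\ell+\log(8\chi)$ steps. Indeed, if it makes $k\ge1$ comparisons, the last one splits a range at depth at least $k-1$. Equation (6) gives $k\le\ell+\log(4\chi)$, and closing adds one step.

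Now take a path from $C$ to $C'$ and put $\Lambda=\log(|C|/|C'|)$. It contains at most two incomplete rounds, one at each end. At most $\Lambda/\log M$ of its complete rounds do not close.

If $c$ of the complete rounds close, the path reads $c-1$ entire phrases between them. All but possibly the last obey Eq. (4), so $c\le\Lambda/\log M+2$. Altogether, the number of steps is at most
$$2\log(8\chi M)+\Lambda+\Big(\frac{2\Lambda}{\log M}+2\Big)\log(8\chi)\le a\Lambda+b. \qquad\square$$

### 4.2 Single draws

We keep the *frontier* of the explored search tree, meaning the cells that have been created but neither expanded nor output. These cells partition the unsampled part of $[0,1)$. A draw picks $u$ uniformly in their union and descends from the frontier cell $C$ that contains it. The siblings met on the way join the frontier.

Since $|C|\le R$, Eq. (1) gives the following.

**Theorem 3.** *An $(a,b)$-shrinking tree reproduces the draws of OPES exactly. A draw of surprisal $s$ takes at most $as+b$ steps.*

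For independent draws, we restart from the root and the mean cost is at most $aH+b$, where $H$ is the Shannon entropy of the outcomes. Choosing $M=\lceil(8\chi)^{2/\gamma}\rceil$ in Theorem 1, for a fixed $0<\gamma\le1$, gives
$$\mathbb E[\text{contractions per sample}]\le(1+\gamma)H+O(\gamma^{-1}\log\chi). \tag{7}$$

By Shannon's source coding bound, every binary search tree has mean depth at least $H$. The leading term of Eq. (7) is thus optimal up to the factor $1+\gamma$ among samplers that spend one contraction per comparison. This is not a lower bound for arbitrary algorithms.

### 4.3 Coverage of an arbitrary distribution

Outcomes in the tail can have large surprisal, so summing Theorem 3 over the draws is wasteful. We count the large cells directly. For $0<\tau\le1$, define
$$\mathcal N(\tau)=\sum_\alpha\min\{1,p(\alpha)/\tau\}.$$
Separating the $K_\eta$ most likely outcomes from the rest gives
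$$\mathcal N(\tau)\le K_\eta+(1-\eta)\epsilon/\tau. \tag{8}$$

**Lemma.** *Let $L=\lceil a+b\rceil$. An $(a,b)$-shrinking tree has at most $4L\,\mathcal N(\tau)$ nodes with cells of length at least $\tau$.*

*Proof.* Call these nodes heavy, and write $\mathcal N=\mathcal N(\tau)$. The heavy nodes form a subtree containing the root.

Heavy nodes without a heavy child have disjoint cells. The outcomes in each such cell contribute at least one to $\mathcal N$, so there are at most $\mathcal N$ of these nodes. Heavy nodes with two or more heavy children are fewer still.

All other heavy nodes have exactly one heavy child. They form at most $2\mathcal N$ maximal chains, since each chain ends just above one of the nodes already counted. Cut every chain into blocks of $L$ nodes and a remainder of at most $L-1$ nodes.

By Eq. (1), the $L$ steps of a block at least halve the cell. The block therefore passes a probability of at least $\tau/2$ to children that are not heavy. All outcomes in those children have $p(\alpha)<\tau$, so they contribute at least $1/2$ to $\mathcal N$. Different blocks pass on disjoint sets of outcomes, which leaves room for at most $2\mathcal N$ blocks.

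The total is at most $2\mathcal N+2\mathcal N(L-1)+2\mathcal NL=4L\mathcal N$. $\square$

We now run a best-first search. It repeatedly removes the longest cell from the frontier, outputs it if it is a leaf, and expands it otherwise. It stops once the output has probability at least $1-\epsilon$.

**Theorem 4.** *The search returns exactly $K(\epsilon)$ outcomes, in order of non-increasing probability. For every $0<\eta\le1$, its number of steps is at most*
$$4\lceil a+b\rceil\,\frac{K((1-\eta)\epsilon)}{\eta}. \tag{9}$$
*The algorithm needs to know neither $\eta$ nor $K$.*

*Proof.* Every outcome not yet output lies in a frontier cell at least as long as its own interval. Outcomes therefore appear in non-increasing order, and the returned set is a smallest one.

Let $\tau$ be the probability of the last outcome. By the same observation, every expanded cell has length at least $\tau$.

Just before the last output, the missing probability exceeds $\epsilon$ and consists of outcomes with probability at most $\tau$. Hence
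$$\epsilon<K_\eta\tau+(1-\eta)\epsilon,\qquad\text{that is,}\qquad \tau>\eta\epsilon/K_\eta .$$
Equation (8) now gives $\mathcal N(\tau)\le K_\eta/\eta$, and the lemma completes the proof. $\square$

Combining Theorems 3 and 4 with Theorems 1 and 2 yields the table in the introduction.

A binary search tree needs at least $K(\epsilon)-1$ comparisons to isolate $K(\epsilon)$ outcomes. For an MPS with fixed $\chi$, Eq. (9) is therefore optimal in this model up to a constant whenever $K(\epsilon/2)=O(K(\epsilon))$.

Some slack $\eta$ is also necessary. The cut size $f(\alpha)$ of a graph with $m$ edges is a sum of $2m$ product functions, and so an MPS with $\chi\le2m$. Put $Z=\sum_\alpha f(\alpha)^2$, which is efficiently computable, and $1-\epsilon=c^2/Z$. For the state proportional to $f$, we have $K(\epsilon)=1$ exactly when a cut of size at least $c$ exists. Finding a smallest set in time polynomial in the input size and $K(\epsilon)$ alone would thus imply $\mathrm P=\mathrm{NP}$.

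### 4.4 Dependence on the bond dimension

For very long lists, the cost of each contraction can be reduced as well. We use the following result of Lotti and Romani [19]. For every $\zeta>0$, there is an integer $k$ such that a $\chi^k\times\chi$ matrix and a $\chi\times\chi$ matrix can be multiplied in $O(\chi^{k+1+\zeta})$ operations.

Take $M=2$ and expand all cells of length at least a given $\tau$. Every step multiplies a bond vector by one of $Q=O(n^2d\chi)$ stored matrices. Order these matrices by bond, and top-down within each dictionary. Every path meets them in this order, so all steps that use the same matrix can be performed together.

In batches of $\chi^k$ vectors, the lemma bounds the cost by
$$O\Big(\big(4L\,\mathcal N(\tau)\chi^{-k}+Q\big)\chi^{k+1+\zeta}\Big).$$
The factor $L=O(\log\chi)$ is absorbed by starting from a smaller $\zeta$. For every fixed $\zeta>0$, all outcomes with $p(\alpha)\ge\tau$ are therefore listed in
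$$O\big(\mathcal N(\tau)\,\chi^{1+\zeta}\big)+\operatorname{poly}(n,\chi) \tag{10}$$
operations.

Given any bound $\bar K\ge K_\eta$, the choice $\tau=\eta\epsilon/\bar K$ covers probability $1-\epsilon$ and has $\mathcal N(\tau)\le\bar K/\eta$. The leading cost is then nearly that of reading $\bar K/\eta$ bond vectors. Batching would also help a site-by-site search, but would leave its factor $n$ in place.

### 4.5 Exponentially decaying distribution

Suppose that the $j$-th largest probability is proportional to $r^{-j}$ for a fixed $r>1$, with the outcomes in any order. Then $K(\epsilon)\le\lceil\log_r\epsilon^{-1}\rceil$.

With $\eta=1/2$, Eq. (3) proves the logarithmic number of draws predicted in Ref. [3], without the assumption made there that outcomes arrive in order of probability. The corresponding cost is $O(n\log\epsilon^{-1})$ contractions. Theorems 1 and 4 reduce it to $O(\log\chi\,\log\epsilon^{-1})$.

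## 5 Scalings in applications

### 5.1 Dicke states with matrix product states

This example shows that the factor $n$ is really incurred by site-by-site methods. The Dicke state with a fixed number $k\ge2$ of excitations has $\chi=k+1$. Its distribution is uniform on $\binom nk$ strings.

The fraction of these strings that end in at least $n/(4k)$ zeros tends to $(1-1/(4k))^k\ge3/4$. Any set of probability at least $1/2$ therefore contains $\Omega(n^k)$ of them. Each has at least $n/(4k)$ prefixes that contain all $k$ excitations, and no other string of the support shares these prefixes.

A method that spends one contraction per distinct prefix thus needs $\Omega(n^{k+1})$ contractions. This includes OPES with an unlimited cache. Theorems 1 and 4 with $\eta=1$ need $O(n^k)$ contractions, and $O(n^k\log n)$ operations including precomputation and bookkeeping.

### 5.2 Imperfect GHZ states with tree tensor networks

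Rotate every qubit of a GHZ state so that it flips with probability $c/n$, for a constant $c$. The result is $(|f\rangle+|g\rangle)/\sqrt2$ with product states $|f\rangle$ and $|g\rangle$. It has $\chi=2$ on any tree.

Let $\mu(\alpha)=(|f(\alpha)|^2+|g(\alpha)|^2)/2$, so that $p\le2\mu$. With $h_2$ the binary entropy, Gibbs' inequality gives
$$H\le\sum_\alpha p(\alpha)\log\frac1{\mu(\alpha)}\le2H(\mu)\le2+2n\,h_2(c/n)=O(\log n).$$
An independent sample therefore costs $O(\log^2n)$ contractions on average for a balanced TTN, and $O(\log n)$ for an MPS. A sweep costs order $n$.

## 6 Conclusions

We have shown that exploring the outcomes of an MPS or TTN does not require a sweep for each outcome. The draws of OPES can be reproduced at a cost set by their surprisal, and a smallest covering set can be found deterministically. The factor $n$ in the number of contractions becomes $\log\chi$ for MPS and $\log n$ for balanced TTN.

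The price is precomputation and memory. The tables cost about as much as $\chi^2$ sweeps of an MPS or $\chi$ sweeps of a TTN, and the dictionaries are quadratic in $n$. The methods therefore suit long systems from which many outcomes are needed. A single draw with surprisal of order $n$ gains nothing.

All results are analytical and assume exact arithmetic. We report no numerical benchmarks and have not analyzed rounding errors. It remains open whether the factor $\log n$ can be removed for trees, and whether MPS admit a cost independent of $n$ with a precomputation linear in $n$.

## Supplemental material

## A Implementation of the algorithm

**Building the dictionaries.** Fix a bond. For words of a given length, the traces $\operatorname{Tr}E(w)$ sum to at most $\chi$. Fewer than $\chi M$ of these words are therefore extended, and at most $N_0=nd\chi M$ words are generated in total. Computing $A(w)$ and $E(w)$ costs $O(\chi^3)$ per word. We also store the partial sums of the $E_j$, so that any $G_I$ is a difference of two stored matrices.

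A round that does not close leaves a range of weight below $2^{1-D}<1$, so it makes at least one comparison. A closing round also makes one, unless the dictionary has a single phrase. The rounds of a dictionary thus form a finite binary tree with $N-1$ comparisons, and there are at most $N$ rounds.

Each round needs one pseudoinverse, at cost $O(\chi^3)$. Any midpoint then follows from the partial sums in $O(\chi^2)$ operations. Given the first and last midpoints of a range, the free bisections take $O(D)$ scalar operations. The next split is found by binary search with $O(\log N)$ midpoint evaluations.

One bond therefore costs $O(N_0\chi^2(\chi+\log N_0))$ operations and stores $O(N_0\chi^2)$ numbers. Summing over the $n$ bonds completes the proof of Theorem 1.

**Managing the frontier.** An MPS cell stores its endpoints, its position in the precomputed structure, and pointers to its bond vector and previous substrings. Children of length zero are dropped.

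For random draws, the frontier is kept in a balanced tree ordered by position, with the total length stored for each subtree. For Theorem 4, it is kept in a heap. In both cases, each cell created or removed costs a number of scalar operations logarithmic in the size of the frontier.

## B Details of the tree construction

### B.1 Tables and environments

Three properties hold for both the TTN and the MPS.

(i) $\sum_wE_\nu(w)=\mathbb 1$. This follows by induction from the isometry conditions. Hence $|F_\nu|\le2\chi$, and every $v_\nu(w)$ or $A(w)$ has operator norm at most one.

(ii) $\operatorname{Tr}E_\nu(w'w'')\le\min\{\operatorname{Tr}E_{\mathsf L}(w'),\operatorname{Tr}E_{\mathsf R}(w'')\}$. The trace is the squared Frobenius norm of $v_\nu$ or $A$, and multiplying by a factor of operator norm at most one cannot increase it. Consequently, the restriction of a word in $F_\nu$ to any descendant of $\nu$ belongs to that descendant's table.

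(iii) For each assignment $y$ of the sites preceding $\nu$, there is a matrix $\rho_\nu\succeq0$ with $p(yw)=\operatorname{Tr}[\rho_\nu E_\nu(w)]$. For an MPS, $\rho_\nu=\phi_y^\dagger\phi_y$. For a TTN, the environments follow from $\rho_{\rm root}$ through
$$\rho_{\mathsf L}=\operatorname{Tr}_{\mathsf R}\big[T_\nu^\dagger\rho_\nu T_\nu\big],\qquad \rho_{\mathsf R}=(v_{\mathsf L}^\dagger\otimes\mathbb 1)\,T_\nu^\dagger\rho_\nu T_\nu\,(v_{\mathsf L}\otimes\mathbb 1),$$
where $v_{\mathsf L}$ belongs to the word found in the left child. Each update costs $O(\chi^4)$. By (i), $\operatorname{Tr}\rho_\nu=p(y)$, and therefore
$$p(yw)\le p(y)\operatorname{Tr}E_\nu(w). \tag{11}$$

For each $w\in F_\nu$, we store $v_\nu(w)$ or $A(w)$, together with $E_\nu(w)$ and $S_\nu(w)=\sum_{\tilde w<w}E_\nu(\tilde w)$. If $\beta_y$ is the left endpoint of $\delta_y$, the endpoints of $\delta_{yw}$ are
$$\beta_y+\operatorname{Tr}[\rho_\nu S_\nu(w)]\qquad\text{and}\qquad\beta_y+\operatorname{Tr}[\rho_\nu(S_\nu(w)+E_\nu(w))].$$

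We build the tables from the leaves upward. By (ii), only the $O(\chi^2)$ pairs in $F_{\mathsf L}\times F_{\mathsf R}$ need testing. A test costs $O(\chi^3)$ for a TTN. For an MPS it costs $O(\chi^2)$, using $\operatorname{Tr}[A(w')^\dagger A(w')E(w'')]$ with the first product precomputed.

For the $O(\chi)$ accepted words, the cumulative matrices are
$$S_\nu(w'w'')=T_\nu\big[S_{\mathsf L}(w')\otimes\mathbb 1+E_{\mathsf L}(w')\otimes S_{\mathsf R}(w'')\big]T_\nu^\dagger\quad\text{(TTN)},$$
$$S_\nu(w'w'')=S_{\mathsf L}(w')+A(w')S_{\mathsf R}(w'')A(w')^\dagger\quad\text{(MPS)}.$$
They cost $O(\chi^4)$ and $O(\chi^3)$ each, respectively. Summing over the $O(n)$ nodes gives the precomputation and memory bounds of Theorem 2.

For a TTN, one step computes an environment and all endpoints of a lookup, creating $O(\chi)$ children. For an MPS, a lookup is a binary search with $O(\log\chi)$ contractions, followed on a hit by one update of $\phi$. Returning from a miss is a further step, in which a TTN combines the two child vectors. The recursion stack is an immutable linked list, so cells share it without copying.

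### B.2 Length of the search paths

Every comparison is with an endpoint of a prefix interval. Such an endpoint can lie in the interior of $\delta_y$ only if that prefix properly extends $y$. In particular, no comparison splits an interval $\delta_\alpha$. The last hit confines $u$ to $\delta_\alpha$, so the leaves of the search tree are as required.

Take a path from $C$ to $C'$. Choose $u\in C'$, let $\alpha$ be its outcome, and list the visits in the order in which they start. Call a miss *lowest* if both of its children hit.

At most $h+1$ consecutive visits are hits, because all but the first are right children of strictly decreasing depth. After a miss that is not lowest, one of its children misses within two visits. Hence any $3h$ consecutive visits contain a lowest miss.

Let $\ell$ be the number of lookups lying entirely on the path. Let $z_1,\dots,z_m$ be the lowest misses among the first $\ell-2$ of them. The lookups of their children then lie on the path as well, and
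$$\ell-2<3h(m+1). \tag{12}$$

Suppose $m\ge1$, and let $y_j$ be the prefix of $\alpha$ up to the last site of $z_j$. The nodes $z_j$ cover disjoint ranges of sites, from left to right. Since each is a miss, Eq. (11) gives $p(y_j)\le p(y_{j-1})/2$ for $j\ge2$. The hit at the right child of $z_m$ gives $C'\subseteq\delta_{y_m}$.

We claim that $\delta_{y_1}\subseteq C$. The cell $C$ is cut out by comparisons from visits that started before $z_1$. Each such comparison uses an endpoint of some $\delta_{yw}$ with $w\in F_\nu$.

If this endpoint were interior to $\delta_{y_1}$, then $yw$ would properly extend $y_1$. The node $\nu$ would end to the right of $z_1$ although it was visited earlier, so it would be an ancestor of $z_1$. The restriction of $w$ to $z_1$ would then agree with $\alpha$ and belong to $F_{z_1}$ by (ii). This contradicts the miss at $z_1$. No earlier comparison therefore splits $\delta_{y_1}$, and since $u$ lies in both $\delta_{y_1}$ and $C$, the claim follows.

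We conclude that $\Lambda=\log(|C|/|C'|)\ge m-1$, which also holds trivially for $m=0$. Equation (12) then gives
$$\ell\le3h(\Lambda+2)+2 .$$

The path contains at most two further incomplete lookups. Its number of returns exceeds its number of visits by at most $h+1$. It thus has $O(h(\Lambda+1))$ steps for a TTN. For an MPS, $h=\lceil\log n\rceil$, and it has $O((\Lambda+1)\log n\log\chi)$ steps. This proves Theorem 2. $\square$
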